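# The order of magnitude of the oriented Ramsey numbers r(I_m, L_n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $r(I_m,L_n)=\Theta_n\big(m^{n-1}/(\log m)^{n-2}\big)$ for every fixed $n\ge 3$. Thus the upper bound of Ihringer, Rajendraprasad and Weinert is sharp up to a constant factor. This was previously known only for $n=3$.

## 1. Introduction

An oriented graph is a digraph without loops or 2-cycles. Let $r(I_m,L_n)$ be the least $N$ such that every oriented graph on $N$ vertices contains an independent set of size $m$ or a transitive tournament $L_n$ on $n$ vertices. These numbers go back to Erdős and Rado [4], who showed that they determine the ordinal Ramsey numbers $r(\omega m,n)$.

**Previous results.** Ihringer, Rajendraprasad and Weinert [5] proved that, for $m,n\ge2$,
$$r(I_m,L_n)\le 2^{17n}\,\frac{m^{n-1}}{(\log_2 m)^{n-2}}.$$
By Kim's theorem [6], this is the right order for $n=3$.

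For $n\ge4$, the best lower bounds come from orienting undirected Ramsey graphs. Mattheus and Verstraëte [8] for $n=4$, and Bradač [2] for all $n$, obtained $\Omega(m^{n-1}/(\log m)^{2n-4})$. OpenAI [10] improved this to $m^{n-1}/(\log m)^{n-2+o(1)}$ for $n\ge5$. Chen [3] and Lin and Zhang [7] deduced the same bound for $n=4$. We close the remaining gap.

**Theorem 1.** For every fixed $n\ge3$,
$$r(I_m,L_n)=\Theta_n\!\left(\frac{m^{n-1}}{(\log m)^{n-2}}\right).$$

Our proof does not give the corresponding statement for undirected graphs.

**The construction.** We use Bradač's digraph [2]. Let $d=n-1$. A *flag* of the projective space $PG(d,q)$ is a pair $(a,b)$ consisting of a point $a$ and a hyperplane $b\ni a$. Define an oriented graph $D$ on the flags by
$$(a,b)\to(a',b')\iff a\in b'\ \text{ and }\ a'\notin b .$$

The graph $D$ contains no $L_{d+1}$. Indeed, suppose that $(a_i,b_i)_{i\le d+1}$ is a transitive tournament in this order. Then $b_i$ contains $a_1,\dots,a_i$ but not $a_{i+1}$. So the $d+1$ points $a_i$ are linearly independent and all lie in $b_{d+1}$, which is impossible.

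**Theorem 2.** Fix $d\ge2$ and let $q\to\infty$ through the primes. Keep each flag independently with probability $q^{1-d}\log q$. With probability $1-o(1)$, the resulting induced subgraph of $D$ has independence number $O_d(q\log q)$.

There are at least $q^{2d-1}$ flags, so with high probability this subgraph has at least $\frac12q^d\log q$ vertices. By Bertrand's postulate we may take $q=\Theta(m/\log m)$ with a sufficiently small constant. This gives the lower bound in Theorem 1, and the upper bound is that of [5]. It remains to prove Theorem 2.

**Method and credit.** For every independent set we find some $R\ge2$ and a set of $O(R^{-c}q^d)$ flags that contains a constant fraction of it. This set of flags can be specified by $O(q\log q\log R)$ bits and a few vertices. A union bound then finishes the proof.

Random sampling in this setting goes back to [9], and the greedy selections in Section 4 follow [1, 2]. From [10] we take the idea of describing sparse point–hyperplane pairs by short messages, together with three devices for doing so: shared tables of samples, repeated projection, and independent batches of sample points.

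There are two new ingredients.

1. The description lemma of [10] has an overhead of a small power of $\log q$. Theorem 4 below, which captures a smaller part of the set, has overhead only $\log\log q$. Its proof is elementary.
2. Section 4 removes even this overhead. We take an optimal description of an independent set and show that its cost is always repaid by a smaller set of flags.

## 2. Preliminaries

Throughout, $q$ is large, logarithms are natural, and implied constants depend only on $d$. Hyperplanes are the points of the dual space, and we use dual statements freely. Dimensions of spans are vector-space dimensions, so a span of dimension $j$ has at most $2q^{j-1}$ points. Put
$$Q=q^{d+1},\qquad \Lambda=q\log q .$$
Let $v\le 2q^d$ be the number of points. Let $p\in[\frac1{2q},\frac1q]$ be the proportion of hyperplanes that contain a given point.

### Incidences

For a function $\phi$ on hyperplanes, let $\Sigma\phi$ be its total sum. Let $\phi[W]$ be its sum over the hyperplanes containing the point or line $W$. The Gram matrix of the incidence matrix is $q^{d-1}\mathrm{Id}$ plus a constant matrix. Hence
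$$\sum_x\big(\phi[x]-p\Sigma\phi\big)^2\le q^{d-1}\|\phi\|_2^2. \tag{1}$$

For a nonempty set or multiset $A$ of points, define
$$\rho_A(b)=\frac{|A\cap b|}{p|A|},\qquad \operatorname{Low}_\theta(A)=\{b:\rho_A(b)\le\theta\}.$$
Let $\rho(A,B)$ be the average of $\rho_A$ over $B$, which equals the average of $\rho_B$ over $A$. For a *set* $A$, the dual of (1) gives
$$\|\rho_A-1\|_2^2\le \frac{4Q}{|A|},\qquad |\operatorname{Low}_\theta(A)|\le\frac{16Q}{|A|}\quad(\theta\le\tfrac12). \tag{2}$$

A *box* is a product $A\times B$ of a set of points and a set of hyperplanes. Its *size* is $|A||B|$. By (1) and Cauchy–Schwarz,
$$\text{a box of size }uQ\text{ contains at most }(u+\sqrt u)\,q^d\text{ flags.} \tag{3}$$

### Descriptions

The *cost* of a finite object is the number of bits needed to specify it, divided by $\Lambda$. Formally, $\operatorname{cost}(Z\mid W)$ is the prefix Kolmogorov complexity of $Z$ given $(W,d,q)$, divided by $\Lambda$. Sets are represented by indicator vectors, and we omit $W$ when nothing else is given. We use only the following facts.

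- Given $W$, at most $e^{t\Lambda}$ objects have cost at most $t$.
- Descriptions can be concatenated, and a fixed algorithm can be applied to the result at the price of $O(1)$ bits.
- A list of $N$ points, hyperplanes or subspaces has cost $O(1+N/q)$.

**Lemma 3.** Fix a rational $\theta\in(0,\frac12]$. Let $\emptyset\ne S\subseteq S'$ be sets of points with $|S|\ge|S'|/K$, where $K\ge2$. Then there is a set $T$ with
$$\operatorname{Low}_{\theta/2}(S)\subseteq T\subseteq\operatorname{Low}_\theta(S),\qquad \operatorname{cost}(T\mid S')=O_\theta(\log K).$$

*Proof.* We may take $K$ to be an integer. Let $N=\lceil C_\theta\Lambda\rceil$ with $C_\theta$ large. Say that an $N$-tuple $\hat S$ *works* for $S$ if $T=\operatorname{Low}_{3\theta/4}(\hat S)$ satisfies the two inclusions.

By Chernoff's inequality and a union bound over hyperplanes, a random tuple from $S$ works with probability at least $1/2$. So a random tuple from $S'$ works with probability at least $K^{-N}/2$. There are at most $2^v$ sets $S$. Hence some list of $2vK^N$ tuples contains a working tuple for every admissible $S$.

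The decoder finds the first such list by exhaustive search. We send $K$, $N$ and an index into the list. ∎

## 3. Sparse pairs have short descriptions

Given $R\ge\log q$, call a nonempty set $A$ *learnable* if there is a set $A'$ with
$$\operatorname{cost}(A')=O(\log R),\qquad |A'|\le R^{O(1)}|A|,\qquad |A'\cap A|\ge R^{-O(1)}|A|.$$
A set is learnable if it has a learnable subset of relative size $R^{-O(1)}$. We change the implied constants only a bounded number of times.

**Theorem 4.** Let $d\ge2$, $\delta_d=10^{-2d-1}$ and $R\ge\log q$. Suppose that a set $A$ of points and a set $B$ of hyperplanes satisfy $\rho(A,B)\le\delta_d$ and $|A||B|\ge Q/R$. Then $A$ is learnable.

The proof is by induction on $d$ and occupies this section. Since $R\to\infty$ with $q$, powers of $R$ absorb constants.

### 3.1 Reductions

**Lemma 5.** If $S\subseteq\operatorname{Low}_{1/8}(A)$ is learnable and $|A||S|\ge R^{-O(1)}Q$, then $A$ is learnable.

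*Proof.* Let $S'$ witness that $S$ is learnable. Apply Lemma 3 to $S\cap S'\subseteq S'$ with $\theta=1/2$. The resulting set contains half of $A$ by Markov's inequality. By (2), its size is at most $16Q/|S\cap S'|\le R^{O(1)}|A|$. ∎

At least half of $A$ lies in $\operatorname{Low}_{2\delta_d}(B)$, and the dual statement holds for $B$. By Lemma 5, it suffices to learn this part of the smaller of the two sets. After dualising if necessary, and replacing $R$ by $\lceil 2R\rceil$, we may therefore assume
$$|A|\le|B|,\qquad A\subseteq\operatorname{Low}_{2\delta_d}(B),\qquad |A||B|\ge Q/R .$$
By (2), this implies $|A|\le4q^{(d+1)/2}$. We may also assume
$$R\le q^{1/100},\qquad |A|\ge qR^{40}. \tag{4}$$
If the first inequality fails, take $A'$ to be the whole space. If the second fails, list $\min(q,|A|)$ points of $A$.

### 3.2 Projection

**Lemma 6.** Let $d\ge3$. Suppose that $E$ has cost $O(\log R)$ and $|E\cap A|\ge R^{-O(1)}|A|$. Then there is a set $E'$ with the same two properties and
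$$|E'|\le R^{O(1)}|A|\,\big(1+q^{1-d}|E|\big).$$

*Proof.* Choose a uniformly random point $z$, and let $B_z=\{b\in B:z\in b\}$. By (1), we have $|B_z|\ge p|B|/2$ with probability $1-O(q/|B|)=1-o(1)$.

For $a\in A\cap E$, consider three counts:

- the members of $B_z$ containing $a$;
- the points of $A\setminus\{a\}$ collinear with $a$ and $z$;
- the points of $E\setminus\{a\}$ collinear with $a$ and $z$.

Their expectations are at most $2\delta_dp^2|B|$, $4$ and $q^{1-d}|E|$, respectively. Call $a$ *good* if $a\ne z$ and each count is at most $12$ times the stated bound. This has probability at least $3/4-o(1)$. So we can fix $z$ such that $|B_z|\ge p|B|/2$ and half of $A\cap E$ is good.

The lines through $z$ are the points of a $PG(d-1,q)$, in which $B_z$ is a set of hyperplanes. Let $\tilde A$ be the set of lines joining $z$ to good points. Then $|\tilde A|\ge|A\cap E|/98$. In this quotient space,
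$$\rho(\tilde A,B_z)\le96\delta_d\le\delta_{d-1},\qquad |\tilde A||B_z|\ge R^{-O(1)}q^d .$$
By induction, $\tilde A$ is learnable, with a witness $\tilde A'$.

Keep the lines of $\tilde A'$ that contain at most $1+12q^{1-d}|E|$ points of $E$. Let $E'$ consist of the points of $E\setminus\{z\}$ on these lines. This set has the required size and cost. Each line of $\tilde A\cap\tilde A'$ contributes a different good point to it. ∎

Suppose that $d\ge3$ and $|A|\le q^{d-1.1}$. Starting from the whole space, $10d$ applications of Lemma 6 show that $A$ is learnable. This covers every $d\ge4$. If $d=3$ and some plane contains at least $|A|/8$ points of $A$, one application with $E$ equal to that plane suffices.

Two cases remain:

- $d=2$;
- $d=3$, $q^{1.9}\le|A|\le4q^2$, and every plane contains fewer than $|A|/8$ points of $A$.

### 3.3 Rich lines

**Lemma 7.** In the remaining case with $d=3$, there are sets $A_1,A_2\subseteq A$, each of size at least $|A|/8$, such that
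$$\sum_{\text{lines }\ell}|A_2\cap\ell|\,\lambda(\ell)^{10}=O(q^2\log q),\qquad\text{where }\ \lambda(\ell)=\min\Big(1,\frac{|A_1\cap\ell|}{p|A_1|}\Big).$$

*Proof.* We always have $\sum_\ell|A_2\cap\ell|=O(q^4)$. So lines with $\lambda(\ell)=O(q^{-1/5})$ contribute $O(q^2)$.

Put $n_0=|A|/\sqrt q$. Repeatedly choose a plane containing at least $n_0$ remaining points of $A$, and remove those points. Stop when at least $|A|/8$ points have been removed or no such plane exists.

In the first case, let $A_1$ be the removed set and let $A_2=A\setminus A_1$. Then $|A|/8\le|A_1|\le|A|/4$. At most $\sqrt q$ planes were used, and none of them meets $A_2$. A line meeting $A_2$ therefore contains at most $\sqrt q$ points of $A_1$. It has $\lambda=O(q^{-0.4})$, and we are done.

In the second case, let $A_1=A_2$ be the remaining set. Lines containing fewer than $3\sqrt{n_0}$ of its points have $\lambda=O(q^{-1/5})$. For an integer $w\ge3\sqrt{n_0}$, call a line *rich* if it contains at least $w$ points of $A_1$. We bound the number $N_w$ of rich lines by Wolff's hairbrush argument [11].

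Fix a rich line $\ell$ and a plane $b\supset\ell$. Any $t\le w$ other rich lines in $b$ cover at least $t(w-1)-\binom t2\ge t(w-1)/2$ points of $A_1\cap(b\setminus\ell)$. Since $w(w-1)/2>n_0$, the value $t=w$ is impossible. Thus $b$ contains at most $2|A_1\cap(b\setminus\ell)|/(w-1)$ other rich lines. Summing over $b$, the line $\ell$ meets at most $2|A|/(w-1)$ other rich lines.

Mark $w$ points of $A_1$ on each rich line. Cauchy–Schwarz gives
$$\frac{(wN_w)^2}{|A|}\le wN_w+\frac{2|A|N_w}{w-1},\qquad\text{so}\qquad N_w=O\Big(\frac{|A|}w+\frac{|A|^2}{w^3}\Big).$$
The lines with between $w$ and $2w$ points therefore contribute
$$O\big(wN_w\min(1,qw/|A|)^2\big)=O(|A|+q^2)=O(q^2).$$
Sum over $O(\log q)$ dyadic ranges. ∎

### 3.4 A criterion for learnability

Write $xy$ for the line through distinct points $x$ and $y$.

**Lemma 8.** Let $S$ be a nonempty set of points, and put $s=q^{d-1}/|S|$. Suppose that a function $g$ on hyperplanes, with rational values in $[-1,1]$, has cost $O(\log R)$ and satisfies:

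- **(K1)** $\sum_b g(b)(\rho_S(b)-1)^2\ge q^2s/R^3$;
- **(K2)** $\sum_b|g(b)|\rho_S(b)\le q^d/R^{15}$;
- **(K3)** $\frac1{|S|}\sum_{y\in S\setminus\{x\}}g[xy]^2\le qs^2/R^{10}$ for all but $|S|/R^7$ points $x$ of the space.

Then $S$ is learnable.

*Proof.* Put
$$\phi=g\cdot(\rho_S-1),\qquad \tau(x)=p\big(\phi[x]-p\Sigma\phi\big),\qquad t=\frac{s}{16R^3}.$$
By (1) and (2), $\sum_x\tau(x)^2\le4s^2|S|$. By (K1), the average of $\tau$ over $S$ is
$$p^2\sum_b g(b)(\rho_S(b)-1)^2\ge4t .$$
Consequently, only $O(R^6|S|)$ points of the space have $\tau\ge t$. The points of $S$ with $\tau\ge3t$ have total $\tau$-value at least $t|S|$. By Cauchy–Schwarz, there are $\Omega(|S|/R^6)$ of them.

It now suffices to describe an estimate $\hat\tau$ with $|\hat\tau-\tau|\le t$ outside a set of $2|S|/R^7$ points. The set $\{\hat\tau\ge2t\}$ then witnesses learnability.

Let $h(x,y)=\sum_{b\ni x,y}g(b)$. For $y$ uniform in $S$,
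$$\tau(x)=\mathbb E_y\,h(x,y)-p\,g[x]-p^2\Sigma\phi .$$
The decoder knows the second term. The third does not depend on $x$, and can be sent to accuracy $t/2$ using $O(\log q)$ bits. We estimate the first term by sampling.

Call $x$ *exceptional* if it violates the inequality in (K3), or if $x\in S$ and $|g[x]|>q^{d-1}/R^5$. By (K2), the average of $|g[x]|$ over $S$ is at most $q^{d-1}/R^{15}$. So there are at most $2|S|/R^7$ exceptional points.

For any other $x$, take the mean of $h(x,y)$ over $\lceil q/\log q\rceil$ independent samples $y\in S$. Treating $y=x$ separately, its expected absolute error is at most
$$\frac{2s}{R^5}+\frac{s\sqrt{\log q}}{R^5}\le\frac t8 .$$
So the error exceeds $t/2$ with probability at most $1/4$. By Chernoff's inequality, with positive probability the median of $O(\log q)$ independent such means has error at most $t/2$ for all non-exceptional $x$ at once. This uses $O(q)$ sample points in total, which we list at cost $O(1)$. ∎

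### 3.5 Constructing the function g

If $d=2$, let $A_1=A_2=A$. If $d=3$, take the sets from Lemma 7. We will apply Lemma 8 to $S=A_2$. Put
$$\rho_i=\rho_{A_i},\qquad s=\frac{q^{d-1}}{|A_2|},\qquad M=q^2s=\frac Q{|A_2|},\qquad \mathcal L=\operatorname{Low}_{1/8}(A_1),$$
$$\gamma=R^{-40},\qquad\beta=\gamma^{16},\qquad P=\log(1/\beta)=640\log R .$$
By (2) and (4),
$$\|\rho_i-1\|_2^2=O(M),\qquad|\mathcal L|=O(M),\qquad M=O(\gamma q^d).$$
Also $|B|\ge M/(8R)$.

If $d=2$, let $Z=\emptyset$. If $d=3$, then $s\ge1/4$, and we define $Z$ as follows. A *pencil* is the set of the $q+1$ planes through a line. Choose $q$ pencils greedily, each covering as many new members of $\mathcal L$ as possible, and let $Z$ be their union.

The set $Z$ has cost $O(1)$ and size $O(M)$. If $|Z\cap\mathcal L|\ge\gamma M$, then $Z\cap\mathcal L$ is learnable, and Lemma 5 applied to $A_1$ finishes the proof. So assume $|Z\cap\mathcal L|<\gamma M$. For $d=3$, the greedy choice then gives
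$$1_{\mathcal L\setminus Z}[\ell]\le\gamma M/q=\gamma qs\qquad\text{for every line }\ell. \tag{5}$$

Let $G_1,\dots,G_{12}$ be independent random subsets of $A_1$, called *batches*. Each contains each point independently with probability $1-\beta^{1/(p|A_1|)}$. Thus a batch misses a hyperplane $b$ with probability $\beta^{\rho_1(b)}$. Define
$$g(b)=1_{\{b\notin Z\}}\prod_{i=1}^{12}\big(1_{\{G_i\cap b=\emptyset\}}-\beta\big).$$
Then $-\beta\le g\le1$, and $|g(b)|\le\beta$ whenever some batch meets $b$.

With probability $1-e^{-\Omega(q)}$, every batch has size $O(Pq)$, so $g$ has cost $O(\log R)$. We show that (K1) holds with probability at least $1/(2R)$, and that (K2) and (K3) fail with probability $O(R^{-2})$. Some outcome then satisfies all the hypotheses of Lemma 8.

**Verification of (K1).** Let $B_1$ be the set of $b\in B\setminus Z$ with $\rho_1(b),\rho_2(b)\le8\delta_d$. Since $\rho(A_i,B)\le2\delta_d$, Markov's inequality gives
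$$|B_1|\ge|B|/2-\gamma M\ge M/(20R).$$
Each $b\in B_1$ is missed by all twelve batches with probability at least $\beta^{96\delta_d}\ge1/R$. Hence, with probability at least $1/(2R)$, at least $|B_1|/(2R)$ of them are missed by all batches. Each of these contributes at least $1/4$ to the sum in (K1). The sum is then at least
$$\frac{M}{160R^2}-4\beta M\ge\frac M{R^3}.$$

**Verification of (K2).** For $b\notin\mathcal L$ we have $\mathbb E|g(b)|\le\beta+\beta^{1/8}\le2\gamma$. Thus $\mathbb E\,\Sigma|g|=O(\gamma q^d)$. With probability $1-O(R^{-2})$ we have $\Sigma|g|\le q^d/R^{38}$. In that case
$$\sum_b|g(b)|\rho_2(b)\le\Sigma|g|+\sqrt{4M\,\Sigma|g|}=O(q^d/R^{38}).$$

**Verification of (K3) for $d=2$.** Here lines are hyperplanes. The left side of (K3) is at most $p\phi[x]$, where $\phi=|g|\rho_2$. On the event just considered, both $\Sigma\phi$ and $\|\phi\|_2^2\le2\Sigma|g|+8M$ are $O(q^2/R^{38})$. By (1), we have $p\phi[x]\le R^{-11}$ for all but $O(q)$ points. This suffices, by (4) and because $qs^2=q^3/|A|^2\ge1/16$.

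**Verification of (K3) for $d=3$.** Let $\psi=\min(1,(\rho_1-1)^2)$. We claim that there are random variables $\xi(\ell)\ge0$ with
$$\mathbb E\,\xi(\ell)^2\le\gamma q^2\lambda(\ell)^{10} \tag{6}$$
such that, with probability $1-O(1/q)$, every line satisfies
$$|g[\ell]|\le1_{\mathcal L\setminus Z}[\ell]+\gamma\,\psi[\ell]+R\sqrt{\gamma q}+\xi(\ell). \tag{7}$$

Fix $\ell$ and write $\lambda=\lambda(\ell)$. If $\lambda>1/16$, take $\xi(\ell)=|g[\ell]|$. Some batch meets $\ell$ except with probability at most $\gamma^{12}$. So $\mathbb E\,\xi(\ell)^2\le(q+1)^2(\beta^2+\gamma^{12})$, which gives (6).

Now let $\lambda\le1/16$. Condition on the sets $G_i\cap\ell$, and let $j$ be the number of them that are nonempty. The sets $b\setminus\ell$ for $b\supset\ell$ are disjoint, so the values $g(b)$ in this pencil are conditionally independent.

The planes in $\mathcal L\cup Z$ are accounted for by the first term of (7). For any other plane of the pencil, put $z_b=\beta^{\rho_1(b)-\lambda}\le\gamma$. Then $g(b)$ has conditional mean $(-\beta)^j(z_b-\beta)^{12-j}$ and conditional second moment at most $2\gamma$.

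On $[1/16,\infty)$, the function $u\mapsto\beta^u$ takes values in $[0,\gamma]$ and is $\gamma P$-Lipschitz. Hence $|z_b-\beta|\le\gamma P(\sqrt{\psi(b)}+\lambda)$. The absolute value of the conditional mean is therefore at most
$$(2\gamma P)^{12}\max\big(\sqrt{\psi(b)},\lambda\big)^{12-j}\le\gamma\big(\psi(b)+\lambda^{(10-j)_+}\big),$$
where $u_+=\max(u,0)$.

Take $\xi(\ell)=(q+1)\gamma\lambda^{(10-j)_+}$. Each batch meets $\ell$ with probability at most $P\lambda$. Thus
$$\mathbb E\,\xi(\ell)^2\le(q+1)^2\gamma^2\sum_{i=0}^{12}\binom{12}i(P\lambda)^i\lambda^{2(10-i)_+}\le(q+1)^2\gamma^2(2P)^{12}\lambda^{10},$$
which gives (6).

By (4), $\gamma q\ge q^{0.6}$. Bernstein's inequality shows that the sum over these planes is within $\sqrt{\gamma q}\log q$ of its conditional mean, except with probability $e^{-\Omega(\log^2q)}$. A union bound over the lines proves the claim.

Now square (7). Using (5), together with $1_{\mathcal L}\le2\psi$, $\psi[\ell]\le q+1$ and $s\ge1/4$, we get
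$$g[\ell]^2=O\big(\gamma qs\,\psi[\ell]+R^2\gamma qs^2+\xi(\ell)^2\big). \tag{8}$$
We average this over the lines $\ell=xy$ with $y\in A_2\setminus\{x\}$.

For the first term,
$$\frac1{|A_2|}\sum_{y}\psi[xy]\le p\phi[x],\qquad\text{where }\phi=\psi\rho_2 .$$
Since $0\le\psi\le1$, $\Sigma\psi=O(M)$ and $\|\rho_2-1\|_2^2=O(M)$, both $\Sigma\phi$ and $\|\phi\|_2^2$ are $O(M)$. Here $M=q^2s=s^2|A_2|$. By (1), we have $p\phi[x]\le R^4s$ for all but $O(|A_2|/R^8)$ points.

For the last term,
$$\sum_x\frac1{|A_2|}\sum_{y}\xi(xy)^2=\frac q{|A_2|}\sum_\ell|A_2\cap\ell|\,\xi(\ell)^2 .$$
By (6) and Lemma 7, this has expectation $O(\gamma qs^2|A_2|\log q)$. With probability $1-O(R^{-2})$ it is at most $R^3\gamma qs^2|A_2|$. In that case the summand for $x$ is at most $R^{11}\gamma qs^2$ for all but $|A_2|/R^8$ points.

By (8), the left side of (K3) is $O(qs^2/R^{29})$ outside a set of $O(|A_2|/R^8)$ points. This proves (K3), and completes the proof of Theorem 4. ∎

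## 4. Independent sets

### 4.1 Certificates

Let $C\ge1$, and let $R\ge2$ be an integer. A *$C$-certificate of level $R$* is a triple $(X,F,Y)$ of sets of flags such that:

- $\operatorname{cost}(X)\le C\log R$ and $|X|\le R^Cq^d$;
- $F\subseteq X$ and $|F|\le\Lambda$;
- $\operatorname{cost}(Y\mid F)\le C\log R$ and $|Y|\le CR^{-1/C}q^d$.

It *certifies* a set $I$ if $F\subseteq I$ and $|I\cap Y|\ge|I|/C$.

**Proposition 9.** There is $C=C(d)$ such that every nonempty independent set of $D$ is certified by a $C$-certificate of some level.

*Proof of Theorem 2 from Proposition 9.* Each flag is kept with probability $\Lambda/q^d$. Let $N=\lceil10C^2\Lambda\rceil$. We bound the probability that, for some certificate of level $R$, all of $F$ and at least $N$ flags of $Y\setminus F$ are kept.

There are at most $R^{C\Lambda}$ choices for $X$, and at most $R^{C\Lambda}$ choices for $Y$ given $F$. So the probability is at most
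$$R^{2C\Lambda}\sum_{j\le\Lambda}\frac{(R^C\Lambda)^j}{j!}\left(\frac{eCR^{-1/C}\Lambda}{N}\right)^{N}\le R^{3C\Lambda}e^{\Lambda}\,e^{-N}R^{-N/C}\le R^{-\Lambda}.$$
The sum over all $R\ge2$ is $o(1)$. Hence, with high probability, every independent set $I$ of kept flags satisfies $|I|\le C(N+\Lambda)=O(\Lambda)$. ∎

### 4.2 Mutual incidences

Fix an independent set $I$ of size $k\ge1$. For $(a,b),(a',b')\in I$, independence says that
$$a\in b'\iff a'\in b. \tag{9}$$
Call the two flags *neighbours* if these incidences hold. In particular, each flag is its own neighbour. Call $J\subseteq I$ *$\varepsilon$-sparse* if each of its flags has at most $\varepsilon k/q$ neighbours in $J$.

For $F\subseteq I$, define
$$U_F(b)=\operatorname{span}\{b':(a',b')\in F,\ a'\in b\},$$
$$W_F(a)=\operatorname{span}\{a':(a',b')\in F,\ a\in b'\}.$$
By (9), every $(a,b)\in I$ satisfies
$$a\perp U_F(b)\qquad\text{and}\qquad b\perp W_F(a). \tag{10}$$
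If $\dim U_F(b)=\nu$, the first condition leaves at most $2q^{d-\nu}$ choices of $a$. The dual bound holds for the second condition.

**Lemma 10.** Let $\kappa=1/(4(d+1)^2)$, $\emptyset\ne J\subseteq I$ and $0<\varepsilon\le1$. There is $J'\subseteq J$ with $|J'|\ge\kappa|J|$ for which one of the following holds.

**(i)** $J'$ is $\varepsilon$-sparse.

**(ii)** There are sets $F,F'\subseteq J$ of size $O(q/\varepsilon)$ and integers $\nu,\nu'$ such that $\dim U_F(b)=\nu$ and $\dim W_F(a)=\nu'$ for all $(a,b)\in J'\cup F'$. Moreover, $J'\subseteq A^*\times B^*$, where
$$A^*=\bigcup_{(a,b)\in F'}W_F(a),\qquad B^*=\bigcup_{(a,b)\in F'}U_F(b)$$
are viewed as sets of points and hyperplanes. In particular, $|A^*|=O(q^{\nu'}/\varepsilon)$ and $|B^*|=O(q^\nu/\varepsilon)$.

*Proof.* Say that $(a',b')$ *covers* $(a,b)$ if $b\in U_F(b')$ and $a\in W_F(a')$. Start with $F=\emptyset$. While some flag of $J$ has at least $\varepsilon k/(2q)$ neighbours in $J$ that do not cover it, add that flag to $F$.

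Each addition increases
$$\sum_{(a,b)\in J}\big(\dim U_F(b)+\dim W_F(a)\big)$$
by at least $\varepsilon k/(2q)$. By (10), this sum is at most $2dk$. So the process stops with $|F|\le4dq/\varepsilon$.

Let $J_0\subseteq J$ be a largest class on which both dimensions are constant. Then $|J_0|\ge4\kappa|J|$. If at least half of the flags of $J_0$ have at most $\varepsilon k/q$ neighbours in $J_0$, then (i) holds.

Otherwise, at least half of the flags of $J_0$ are each covered by at least $\varepsilon k/(2q)$ members of $J_0$. Let $F'$ consist of $\lceil2q/\varepsilon\rceil$ independent uniform members of $J_0$. Each of those flags is covered by a member of $F'$ with probability at least $1-1/e$. So some choice of $F'$ covers at least $|J_0|/4$ flags of $J_0$, and (ii) holds. ∎

### 4.3 Proof of Proposition 9

**Step 1: an optimal box.** Put $\delta=\delta_d$ and $\eta=\delta/100$. Apply Lemma 10 to $I$ with the constant $\varepsilon_0=\kappa\eta/1000$.

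In case (ii), let $Y$ be the set of flags $(a,b)$ with $b\in B^*$, $\dim U_F(b)=\nu$ and $a\perp U_F(b)$. This set has cost $O(1)$ and size $O(q^d)$, and it contains $J'$. So $(Y,\emptyset,Y)$ is a certificate for $I$ of level $2$.

We may therefore assume that $I$ has an $\varepsilon_0$-sparse subset $I_0$ of size at least $\kappa k$. Let $A_0$ and $B_0$ be the multisets of its points and hyperplanes. Then
$$\rho_{B_0}(a),\ \rho_{A_0}(b)\le\eta/500\qquad\text{for all }(a,b)\in I_0. \tag{11}$$
Define
$$\bar A=\operatorname{Low}_\eta(B_0),\qquad\bar B=\operatorname{Low}_\eta(A_0).$$

Let $R\ge2$ be the **least** integer for which some box of cost at most $\log R$ and size at most $RQ$ contains at least half of $I_0$. The full box shows that such an integer exists. Fix such a box $A\times B$, let $X$ be its set of flags, and put
$$J=I_0\cap X,\qquad A^\circ=A\cap\bar A,\qquad B^\circ=B\cap\bar B .$$
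By (3), $|X|\le2Rq^d$.

Put $\varepsilon=R^{-c}$, where $c=c(d)\in(0,1)$ is a small rational constant chosen below. If $R$ is bounded by a constant, then $(X,\emptyset,X)$ is a certificate for $I$. So we assume that $R$ is sufficiently large in terms of $c$ and $d$.

Call a set $Y$ of flags *successful* if $|Y|=O(\sqrt\varepsilon\,q^d)$, $|Y\cap I|=\Omega(k)$, and $\operatorname{cost}(Y\mid F)=O(\log R)$ for some $F\subseteq J$ of size at most $\Lambda$. A successful set gives a certificate $(X,F,Y)$ for $I$ of level $R$. By (3), the flags in any box of size $O(\varepsilon Q)$ meet the size requirement.

Suppose for a contradiction that there is no successful set. We will use two operations.

*Rebuilding.* Let $K\ge2$. Suppose that nonempty sets $S\subseteq\bar A$ and $T\subseteq\bar B$ each have density at least $1/K$ in a set of cost $O(\log K)$. Then some box of cost $O(\log K)$ inside
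$$\operatorname{Low}_\delta(T)\times\operatorname{Low}_\delta(S)$$
contains half of $I_0$. By (2), its size is $O(Q^2/(|S||T|))$.

To see this, note that $\rho(A_0,T)\le\eta$. So at most $2\%$ of the flags of $I_0$ have their point outside $\operatorname{Low}_{\delta/2}(T)$. The dual statement holds for $S$. Now apply Lemma 3 on both sides.

*Trimming.* For any $J'\subseteq J$, some box $A^-\times B^-\subseteq A\times B$ of cost $O(\log R)$ contains half of $J'$ and satisfies
$$|A^-\setminus\bar A|\le|A|/R^2,\qquad|B^-\setminus\bar B|\le|B|/R^2 .$$

To see this, sample $\lceil C'q\log R\rceil$ flags of $I_0$ independently, with $C'$ a large constant. Let $\hat A$ and $\hat B$ be the multisets of their points and hyperplanes. Take $A^-=A\cap\operatorname{Low}_{\eta/2}(\hat B)$ and $B^-=B\cap\operatorname{Low}_{\eta/2}(\hat A)$. By Chernoff's inequality, each point outside $\bar A$ and each hyperplane outside $\bar B$ survives with probability at most $1/(10R^2)$. By (11), each flag of $J'$ is lost with probability at most $2/250$. Markov's inequality shows that all the requirements hold with positive probability.

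For such a box and any sets $A^*,B^*$, we have
$$|A^-\cap A^*|\,|B^-\cap B^*|\le|A^\circ\cap A^*|\,|B^\circ\cap B^*|+3Q/R. \tag{12}$$

**Step 2: $R$ is at most a power of $\log q$.** We must have $|A^\circ||B^\circ|>\varepsilon Q$. Otherwise, by (12), trimming with $J'=J$ gives a successful set.

It follows that $A^\circ$ and $B^\circ$ have density at least $R^{-2}$ in $A$ and $B$. Rebuilding from them would give a successful set unless
$$|\operatorname{Low}_\delta(B^\circ)|\,|\operatorname{Low}_\delta(A^\circ)|>\varepsilon Q .$$
Thus the two numbers $|A^\circ||\operatorname{Low}_\delta(A^\circ)|$ and $|B^\circ||\operatorname{Low}_\delta(B^\circ)|$ have product greater than $\varepsilon^2Q^2$. Each is at most $16Q$ by (2), so each is at least $\varepsilon^2Q/16$.

Apply Theorem 4 to both pairs, with parameter $R_0=\max(\log q,16/\varepsilon^2)$. We obtain subsets of $A^\circ$ and $B^\circ$ of relative size $R_0^{-O(1)}$, each having density $R_0^{-O(1)}$ in a set of cost $O(\log R_0)$. Rebuilding from these gives a box of cost $O(\log R_0)$ and size at most $R_0^{O(1)}Q$ that contains half of $I_0$.

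By minimality, $R\le R_0^{C_1}$, where $C_1$ does not depend on $c$. Take $c\le1/(4C_1)$. Since $R$ is large, $(16/\varepsilon^2)^{C_1}<R$. Therefore $R_0=\log q$, and
$$R\le(\log q)^{C_1},\qquad1/\varepsilon\le(\log q)^{1/4}. \tag{13}$$

Now apply Lemma 10 to $J$ and $\varepsilon$. It gives a set $J'$ of size $\Omega(k)$, and we treat its two cases in turn.

**Step 3: case (i).** Start with $Z=B$ and $F=\emptyset$. While $|Z|>|B|/R^2$ and some $(a,b)\in J'$ has $\rho_Z(a)>\sqrt\varepsilon$, add that flag to $F$ and delete from $Z$ all hyperplanes through $a$.

Each step multiplies $|Z|$ by at most $1-p\sqrt\varepsilon$. Hence $|F|=O(q\log R/\sqrt\varepsilon)$, which is at most $\Lambda$ by (13). The final set $Z$ is determined by $B$ and the unordered set $F$.

Since $J'$ is $\varepsilon$-sparse, the number of its flags whose hyperplane was deleted is at most
$$|F|\,\varepsilon k/q=O(k\sqrt\varepsilon\log R).$$
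This is at most $|J'|/2$, because $R$ is large.

If $|Z|\le|B|/R^2$, the flags in $A\times Z$ form a successful set. Otherwise the box $\operatorname{Low}_{\sqrt\varepsilon}(Z)\times Z$ contains half of $J'$. By (2), the number of flags in this box is at most
$$\frac{16Q}{|Z|}\cdot\sqrt\varepsilon\,p|Z|\le16\sqrt\varepsilon\,q^d ,$$
so they form a successful set. Either way we have a contradiction.

**Step 4: case (ii).** By (13), $|F\cup F'|\le\Lambda$. Given the set $F\cup F'$, two bits per element recover $F$ and $F'$, and hence $A^*$ and $B^*$. This has cost $O(1)$.

Suppose first that $\nu+\nu'\ge d+2$. Let $Y$ be the set of flags $(a,b)\in X$ that satisfy (10) and have $\dim U_F(b)=\nu$ and $\dim W_F(a)=\nu'$. Then $J'\subseteq Y$. Counting $Y$ once from each side gives
$$|Y|^2\le\big(2q^{d-\nu}|B|\big)\big(2q^{d-\nu'}|A|\big)\le4Rq^{2d-1}.$$
By (13), $Y$ is successful, a contradiction.

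So $\nu+\nu'\le d+1$. Put $S=A^\circ\cap A^*$ and $T=B^\circ\cap B^*$. If $|S||T|\le\varepsilon Q$, trim with respect to $J'$. By (12), the flags in $(A^-\cap A^*)\times(B^-\cap B^*)$ then form a successful set. Hence $|S||T|>\varepsilon Q$, and
$$|T|>\frac{\varepsilon Q}{|A^*|}=\Omega(\varepsilon^2q^{\nu}),\qquad|S|>\frac{\varepsilon Q}{|B^*|}=\Omega(\varepsilon^2q^{\nu'}).$$

The set $B^*$ is a union of $O(q/\varepsilon)$ subspaces of dimension $\nu$. So some group of at most $q$ of them covers a subset $T_1\subseteq T$ of size $\Omega(\varepsilon|T|)$. The union of this group has unconditional cost $O(1)$ and size at most $2q^\nu$. Thus $T_1$ has density $\Omega(\varepsilon^3)$ in it. Choose $S_1\subseteq S$ in the same way.

Rebuilding from $S_1$ and $T_1$ gives a box that contains half of $I_0$, has cost $O(\log(2/\varepsilon))$, and has size $O(Q/\varepsilon^3)$. By minimality,
$$R\le(2/\varepsilon)^{C_2}=(2R^c)^{C_2},$$
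where $C_2$ does not depend on $c$. Taking $c\le1/(2C_2)$, this contradicts the assumption that $R$ is large.

A successful set therefore exists. This proves Proposition 9, and with it Theorems 2 and 1. ∎

## References

1. N. Alon and V. Rödl, *Sharp bounds for some multicolor Ramsey numbers*, Combinatorica 25 (2005), 125–141.
2. D. Bradač, *Off-diagonal Ramsey numbers*, arXiv:2605.28793.
3. K. Chen, *A note on the logarithmic exponent of Ramsey number r(4,t)*, arXiv:2610.15293.
4. P. Erdős and R. Rado, *A partition calculus in set theory*, Bull. Amer. Math. Soc. 62 (1956), 427–489.
5. F. Ihringer, D. Rajendraprasad and T. Weinert, *New bounds on the Ramsey number r(I_m, L_n)*, Discrete Math. 344 (2021); arXiv:1707.09556.
6. J. H. Kim, *The Ramsey number R(3,t) has order of magnitude t²/log t*, Random Structures Algorithms 7 (1995), 173–207.
7. Q. Lin and Q. Zhang, *The logarithmic exponent of the Ramsey number r(4,t)*, arXiv:2610.17891.
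8. S. Mattheus and J. Verstraëte, *The asymptotics of r(4,t)*, Ann. of Math. 199 (2024).
9. D. Mubayi and J. Verstraëte, *A note on pseudorandom Ramsey graphs*, J. Eur. Math. Soc. 26 (2024).
10. OpenAI, *The sharp logarithmic exponent of r(5,t)* and *Sharp logarithmic exponents for fixed off-diagonal Ramsey numbers*, preprints, September 2026, github.com/openai/math.
11. T. Wolff, *Recent work connected with the Kakeya problem*, in Prospects in Mathematics, Amer. Math. Soc., 1999.
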